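\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\def\phi{\varphi}
\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\Sn{\mathbb{S}^n}
\def\Re{\mathrm{Re}}
\let\<\langle
\let\>\rangle

\begin{document}

\title[The spinorial Yamabe equation]{The spinorial Yamabe equation on locally conformally flat manifolds and in low dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Dirac operator, Spinorial Yamabe problem, Mass endomorphism, Liouville theorem, Min-max methods}

\begin{abstract}
We prove that the spinorial Yamabe equation has a nontrivial solution on every closed locally conformally flat spin manifold with invertible Dirac operator. The same holds for every metric with invertible Dirac operator on a closed, non simply connected spin manifold of dimension three or four. Nothing is assumed on the mass endomorphism. The solutions are found by a min-max method, which rests on a Liouville theorem for the critical Dirac equation on the sphere.
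\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $(M^n,g)$ be a closed Riemannian manifold. For $n\geq3$, the Yamabe problem asks for a conformal metric of constant scalar curvature. Aubin \cite{Au} showed that such a metric can be found by minimization when the Yamabe invariant is smaller than that of the sphere, and he checked this inequality when $n\geq6$ and $g$ is not locally conformally flat. In low dimensions and in the locally conformally flat case, the inequality depends on the sign of a global quantity, the mass, and Schoen \cite{Sc} concluded with the Positive Mass Theorem. Bahri \cite{Ba} later treated the locally conformally flat case without this theorem, by the topological method of Bahri and Coron \cite{BC}.

Suppose now that $M$ is spin and $n\geq 2$, and let $D$ be the Dirac operator. The spinorial Yamabe equation is
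$$
D\psi=\pm|\psi|^{\frac{2}{n-1}}\psi.\eqno(E_\pm)
$$
Away from its zeros, a solution defines a conformal metric $|\psi|^{4/(n-1)}g$ which carries an eigenspinor of constant length. The volume $\int_M|\psi|^{2n/(n-1)}$ of this metric is called the energy of $\psi$. The two signs give equivalent problems unless $n\equiv3\pmod4$. Equation $(E_+)$ is the Euler--Lagrange equation for the invariant
$$
\lambda^+_{\min}=\inf_{\bar g\in[g]}\lambda_1^+(\bar g)\,\mathrm{Vol}(M,\bar g)^{\frac1n},
$$
where $\lambda_1^+$ is the first positive Dirac eigenvalue. If $\omega_n$ is the volume of the unit sphere $\Sn$, one always has (see \cite{AGHM})
\begin{equation}\label{aubin}
(\lambda^+_{\min})^n\leq E:=\Big(\frac n2\Big)^n\omega_n,
\end{equation}
and Ammann \cite{Am} proved that $(E_+)$ has a nontrivial solution when (\ref{aubin}) is strict.

The counterpart of Schoen's argument is due to Ammann, Humbert and Morel \cite{AHM}. For a locally conformally flat metric with $D$ invertible, they define a mass endomorphism and show that (\ref{aubin}) is strict if it has a positive eigenvalue. Raulot \cite{Ra} extended the resulting existence theorem to equations with a weight, by means of a Sobolev-like inequality and under the same assumption on the mass. However, there is no Positive Mass Theorem in this setting: the mass endomorphism vanishes on all surfaces and on flat tori \cite{AHM}. It is nonzero for generic metrics which are flat near a point, when $n\geq 3$ (see \cite{He} and \cite{ADHH}), but this says nothing about a given metric. Strict inequality is known for certain perturbations of the round metric \cite{IX}, and it is announced in the preprint \cite{SX} for non locally conformally flat metrics with $n\geq6$. We use neither result. We refer to \cite{WX} for the present state of the question, and to \cite{KMP}, where equality in (\ref{aubin}) is conjectured for some tori.

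In this paper, we solve the equation without deciding whether (\ref{aubin}) is strict. Our main result, Theorem~\ref{main}, contains the following statement.

\medskip
{\it Assume that $D$ is invertible, and that either $g$ is locally conformally flat, or $n\leq4$ and $M$ is not simply connected. Then $(E_+)$ or $(E_-)$ has a nontrivial solution of energy less than $2E$. Both have one if $n\not\equiv3\pmod4$.}
\medskip

If $D$ is not invertible, a harmonic spinor solves the equation with the sign replaced by zero. So on all these manifolds, with no further hypothesis, $D\psi=\lambda|\psi|^{2/(n-1)}\psi$ has a nontrivial solution for some real $\lambda$. We also show that our conclusion persists under $C^1$-small changes of the metric (Theorem~\ref{open}).

The idea of the proof goes back to Coron \cite{Co} and Bahri--Coron \cite{BC}. A bubble which travels along a non contractible loop gives a loop of spinors of energy close to $E$. We contract this loop below the level $2E$ with the help of a second bubble, and this yields a min-max level between $E$ and $2E$. In the scalar case, positivity forces all bubbles to be standard, so that such a level is critical. For spinors there is no positivity, and $(E_+)$ has many solutions on $\Sn$, which are not classified. Those of least energy are described in \cite{BMW}, and energy gaps are studied in \cite{Xu}. We get around this with a Liouville theorem (Theorem~\ref{liouville}): for every nonstandard solution on $\Sn$, the associated metric has at least $2^{[n/2]}$ positive eigenvalues below the one given by the solution. We then arrange the min-max families so that such bubbles cannot form.

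The problem is not settled here in full. The method does not reach general metrics in dimensions $n\geq5$. On simply connected manifolds of dimension three or four, it leaves one degenerate case open (see Remark~\ref{left}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Geometric and Analytic preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Geometric preliminaries}

From now on, $(M^n,g)$ is a closed connected Riemannian manifold with a fixed spin structure, $n\geq2$, and $D$ is invertible. We refer to \cite{Fr} and \cite{BFGK} for Spin Geometry. We set
$$
N=2^{[\frac n2]},\qquad p=\frac{2n}{n-1},\qquad q=\frac{2n}{n+1},\qquad(\phi,\psi)=\Re\int_M\<\phi,\psi\>.
$$
Thus $N$ is the complex rank of the spinor bundle $\Sigma M$. Clifford multiplication satisfies $X\cdot X\cdot\psi=-|X|^2\psi$ and $\Re\<X\cdot\psi,\psi\>=0$. Changing its sign turns $D$ into $-D$, so every statement on $(E_+)$ has a version for $(E_-)$. If $n\not\equiv3\pmod4$, there is a real linear isometry of $\Sigma M$ which anticommutes with $D$, and it exchanges the two equations. If $n=3$, the bundle $\Sigma M$ is quaternionic and $D$ commutes with the isometric action of $Sp(1)$.

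If $\bar g=v^2g$, the spinor bundles can be identified so that
\begin{equation}\label{conf}
D_{\bar g}\big(v^{-\frac{n-1}2}\psi\big)=v^{-\frac{n+1}2}D\psi.
\end{equation}

Let $y\in T_xM$ be normal coordinates at $x$, let $r=|y|$, and let $D_0$ be the Euclidean Dirac operator. In the trivialization of Bourguignon and Gauduchon \cite{BG}, one has (see \cite{AGHM})
\begin{equation}\label{BG}
D\psi=D_0\psi+\sum_{i,j}(b_{ij}-\delta_{ij})\,e_i\cdot\partial_j\psi+{\bf V}\cdot\psi+{\bf W}\cdot\psi.
\end{equation}
Here $(b_{ij})=(g_{ij})^{-1/2}=I+O(r^2)$ and $|{\bf W}|=O(r^3)$. The real vector field ${\bf V}$ is $O(r)$, and it is $O(r^2)$ if the Ricci tensor vanishes at $x$.

\subsection{Analytic preliminaries}

The inverse $G=D^{-1}$ is a pseudo-differential operator of order $-1$. It is bounded from $L^s$ to $W^{1,s}$ for $1<s<\infty$, hence from $L^q$ to $L^p$. Its kernel is smooth off the diagonal and is bounded by $C\,d(x,x')^{1-n}$. On $\R^n$ we write $G_0\xi$ for the unique $L^p$ solution of $D_0\eta=\xi\in L^q$. Stereographic projection identifies $G_0$ with the operator $G$ of $\Sn$.

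A {\it Green spinor} is a spinor field $\Gamma=G(s_0\delta_{x_0})$, where $s_0\in\Sigma_{x_0}M$ has length one. It is harmonic and not identically zero on $M\setminus\{x_0\}$. The pole $x_0$ is not counted in the zero set $\Gamma^{-1}(0)$. By a theorem of B\"ar \cite{Baer}, the zero set of a nontrivial harmonic spinor on a connected manifold has Hausdorff dimension at most $n-2$.

For a nonnegative function $V\in L^n$, consider the self-adjoint operator $K_V=V^{1/2}GV^{1/2}$ on $L^2$. H\"older's inequality gives
\begin{equation}\label{cont}
\|K_V-K_{V'}\|\leq C\big(\|V\|_n+\|V'\|_n\big)^{\frac12}\|V-V'\|_n^{\frac12}.
\end{equation}
Approximating $V$ by bounded functions, we see that $K_V$ is compact. If $V$ is smooth and positive, its eigenvalues are the inverses of the Dirac eigenvalues of $V^2g$. We write $\mu_N(V)$ for the $N$-th largest positive eigenvalue of $K_V$, counted with multiplicity, and we set $\mu_N(V)=0$ if there are fewer than $N$. For $t>0$, we have $\mu_N(V)>t$ if and only if the form
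\begin{equation}\label{form}
\xi\longmapsto(G\xi,\xi)-t\int_M\frac{|\xi|^2}V
\end{equation}
is positive definite on a complex $N$-dimensional subspace of $V^{1/2}L^2$. By (\ref{conf}), $\mu_N(V)$ does not change if $(g,V)$ is replaced by $(v^2g,V/v)$.

\begin{lemma}\label{reg}
A solution $\psi\in W^{1,q}$ of $(E_+)$ is of class $C^{1,\alpha}$, and it is smooth away from its zeros.
\end{lemma}

{\it Proof:} Let $V=|\psi|^{p-2}$, fix $s\in(p,\infty)$, and let $V'=V{\bf 1}_{\{V>L\}}$. For large $L$, the map $\eta\mapsto G(V'\eta)$ is a contraction of both $L^p$ and $L^s$. Since $\psi-G(V'\psi)=G((V-V')\psi)$ is bounded, we get $\psi\in L^s$. Elliptic estimates give the rest.\hfill$\square$\\

We call {\it rescalings} the maps $(S\Phi)(y)=\eps^{\frac{n-1}2}\Phi(a+\eps y)$, with $\eps>0$ and $a\in\R^n$. They form a group which preserves $\|\Phi\|_p$ and $\|\nabla\Phi\|_q$. We will use the following known result (see \cite{So}).

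\begin{lemma}\label{cocompact}
Let $\Phi_i:\R^n\to\mathbb C^N$ be such that $\|\Phi_i\|_p+\|\nabla\Phi_i\|_q$ is bounded and $\|\Phi_i\|_p$ does not tend to zero. Then there are rescalings $S_i$ such that a subsequence of $S_i\Phi_i$ has a nonzero weak limit.
\end{lemma}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Liouville Theorem}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section, we characterize the standard solutions on the sphere by a spectral condition. No bound on the energy is assumed.

\begin{theorem}\label{liouville}
Let $\psi\in W^{1,q}$ be a nontrivial solution of $(E_+)$ on the round sphere $(\Sn,g)$, and let $V=|\psi|^{\frac2{n-1}}$. If $\mu_N(V)\leq1$, then $\psi$ has no zeros and $V^2g$ is a round metric of radius $n/2$. In particular, the energy of $\psi$ is $E$.
\end{theorem}

Let $\mathcal T_X\psi=\nabla_X\psi+\frac1nX\cdot D\psi$ be the twistor operator. We put
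$$
w=|\psi|,\qquad f=w^{\frac n{n-1}}=V^{\frac n2},\qquad O=\{w>0\},\qquad\Theta=\psi/f\ \text{ on }O.
$$
By Lemma~\ref{reg}, $w$ and $f$ are Lipschitz. We first need an integral identity. It is of the kind which underlies the Hijazi inequality \cite{Hi} and the work of Frank and Loss \cite{FL}.

\begin{lemma}\label{kato}
We have
$$
A:=\int_{\Sn}\Big(|D\psi|^2-\frac{n^2}4w^2-\frac{n^2}{(n-1)^2}|\nabla w|^2\Big)\geq\frac n{n-1}\int_Of^2|\mathcal T\Theta|^2.
$$
\end{lemma}

{\it Proof:} The Schr\"odinger--Lichnerowicz formula and the relation $|\nabla\psi|^2=|\mathcal T\psi|^2+\frac1n|D\psi|^2$ give
$$
A=\frac n{n-1}\int_{\Sn}\Big(|\mathcal T\psi|^2-\frac n{n-1}|\nabla w|^2\Big).
$$
We have $\sum_ie_i\cdot\mathcal T_{e_i}\psi=0$ and $\Re\<\mathcal T_X\psi,\psi\>=w\,X(w)$. So for a real function $h$,
$$
|\mathcal T(h\psi)|^2=h^2|\mathcal T\psi|^2+2hw\<\nabla h,\nabla w\>+\frac{n-1}nw^2|\nabla h|^2.
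$$
With $h=1/f$, this reads $f^2|\mathcal T\Theta|^2=|\mathcal T\psi|^2-\frac n{n-1}|\nabla w|^2$ on $O$. Finally, $\nabla w=0$ almost everywhere outside $O$.\hfill$\square$\\

{\it Proof of Theorem~\ref{liouville}:} For each sign, the Killing spinors with $\nabla_X\chi=\mp\frac12X\cdot\chi$ form a complex space of dimension $N$. They have constant length and satisfy $D\chi=\pm\frac n2\chi$. We evaluate the form (\ref{form}), with $t=1$, on
$$
\xi=V\eta+D\eta,\qquad\text{where }\eta=f\chi.
$$
This spinor depends linearly on $\chi$, and we may assume $|\chi|=1$. Since $D\eta=\nabla f\cdot\chi\pm\frac n2f\chi$, we have $D\eta=0$ almost everywhere outside $O$, and on $O$
$$
\frac{|D\eta|^2}V=\frac{n^2}{(n-1)^2}|\nabla w|^2+\frac{n^2}4w^2,\qquad V|\eta|^2=V^{n+1}=|D\psi|^2.
$$
Hence $\xi\in V^{1/2}L^2$. Expanding both terms of (\ref{form}) gives
\begin{equation}\label{expand}
(G\xi,\xi)-\int\frac{|\xi|^2}V=A+\big(G(V\eta),V\eta\big)-(D\eta,\eta).
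\end{equation}

We claim that the last two terms change sign with the Killing number. First, $(D\eta,\eta)=\pm\frac n2\int f^2$. Next, let $L=\Delta+\frac{n(n-2)}4$, with $\Delta\geq0$. For a real function $v$, the Killing equation yields
$$
D(D\mp1)(v\chi)=(Lv)\chi.
$$
Write $Vf=m+Lv$, where $m$ is the mean value of $Vf$ and $v$ has mean value zero. Then
$$
G(V\eta)=\nabla v\cdot\chi\pm\Big(\frac{n-2}2v+\frac2nm\Big)\chi.
$$
Thus (\ref{expand}) is equal to $A\pm B$, where
$$
B=\int\Big(\frac{n-2}2v+\frac2nm\Big)Vf-\frac n2\int f^2
$$
depends neither on $\chi$ nor on the sign. If $A+|B|>0$, then for one of the two signs the form (\ref{form}) is positive definite on an $N$-dimensional space, and $\mu_N(V)>1$. By Lemma~\ref{kato}, we must therefore have $A=B=0$, and $\Theta$ is a twistor spinor on $O$.

By the conformal covariance of the twistor equation, $V^{1/2}\Theta=V^{-\frac{n-1}2}\psi$ is a twistor spinor for $V^2g$ on $O$. By (\ref{conf}), it is also an eigenspinor with eigenvalue $1$. So it is a Killing spinor, and $V^2g$ is Einstein with scalar curvature $4(n-1)/n$. Being conformally flat, this metric has constant curvature $4/n^2$. It remains to see that $O=\Sn$.

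If $n\geq3$, the twistor spinors on a connected manifold form a space of dimension at most $2N$ (see \cite{BFGK}). On a component of $O$, the spinor $\Theta$ is therefore a sum of two Killing spinors of $\Sn$. So $|\Theta|=w^{-1/(n-1)}$ is bounded there, and this component has empty boundary.

If $n=2$, then $B=\frac1{4\pi}(\int V^2)^2-\int V^2$, so that $\int V^2=4\pi$. We can then solve $\Delta h=V^2-1$ on $\mathbb S^2$. The curvature equation says that $\log V-h$ is harmonic on $O$. This function tends to $-\infty$ at the boundary of $O$, so this boundary is empty by the maximum principle.\hfill$\square$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The spinorial Yamabe equation}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{A topological criterion for the existence of solutions}

For a nonzero $\phi\in L^q$, we let
$$
Q(\phi)=\frac{(G\phi,\phi)}{\|\phi\|_q^2},\qquad J(\phi)=Q(\phi)^{-n},
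$$
with $J=+\infty$ where $Q\leq0$. In the variable $\psi=G\phi$, the quotient $1/Q$ is the functional used in \cite{Am} and, up to an absolute value, in \cite{Ra}. For $\|\phi\|_q=1$, we have
$$
dQ(\phi)=2\big(G\phi-Q(\phi)|\phi|^{q-2}\phi\big)\in L^p,
$$
and $dQ$ is uniformly continuous on $\{\frac12\leq\|\phi\|_q\leq2\}$.

Throughout, $Y$ is a finite simplicial complex of dimension at most $n$, and $Z\supset Y$ is the cone over $Y$. Our goal here is the following result.

\begin{theorem}\label{criterion}
Let $F:Y\to M$ be a continuous map which is not homotopic to a constant. Suppose that there is a sequence of continuous maps $Z\ni z\mapsto\phi^k_z\in L^q$, with $\|\phi_z^k\|_q=1$, such that:
\begin{enumerate}
\item $J(\phi^k_z)<2E$ for all $k$ and all $z\in Z$;
\item $J(\phi^k_z)\to E$ and $|\phi_z^k|^q\rightharpoonup\delta_{F(z)}$ as $k\to\infty$, uniformly in $z\in Y$.
\end{enumerate}
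Then $(E_+)$ has a nontrivial solution of energy less than $2E$.
\end{theorem}

We begin with a compactness lemma. This is where Theorem~\ref{liouville} is used.

\begin{lemma}\label{compact}
Assume that $(E_+)$ has no nontrivial solution of energy less than $2E$. Let $\beta>0$ with $c:=\beta^{-n}<2E$, and let $\|\phi_i\|_q=1$ with
$$
Q(\phi_i)\to\beta,\qquad\|dQ(\phi_i)\|_p\to0,\qquad\limsup\mu_N\big(|\phi_i|^{q/n}\big)\leq\beta.
$$
Then $c=E$, and a subsequence of $|\phi_i|^q$ converges weakly to a Dirac mass.
\end{lemma}

{\it Proof:} Let $\psi_i=\beta^{-\frac{n+1}2}G\phi_i$ and $V_i=|\psi_i|^{p-2}$. Then $\psi_i$ is bounded in $W^{1,q}$, and $\psi_i-\beta^{-\frac{n-1}2}|\phi_i|^{q-2}\phi_i\to0$ in $L^p$. With (\ref{cont}), this gives
$$
\|D\psi_i-V_i\psi_i\|_q\to0,\qquad\big\||\psi_i|^p-c|\phi_i|^q\big\|_1\to0,\qquad\limsup\mu_N(V_i)\leq1.
$$
We pass to subsequences freely. The weak limit of $\psi_i$ solves $(E_+)$ and has energy at most $c$, so it is zero. Hence $\psi_i\to0$ in $L^q$. Let $\nu$ be the weak limit of the measures $|\psi_i|^p$. For a cut-off function $\zeta$, we have
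$$
\|\zeta\psi_i\|_p\leq C\|D(\zeta\psi_i)\|_q\leq C\Big(\int_{{\rm supp}\,\zeta}|\psi_i|^p\Big)^{\frac1n}\|\zeta\psi_i\|_p+o(1).
$$
So $\nu$ vanishes near every point of mass less than $C^{-n}$, and it is a finite sum of atoms. Since $0<c<2E$, it is enough to show that each atom has mass $E$.

Fix an atom $x$, and let $\Phi_i$ be $\psi_i$ multiplied by a cut-off function which isolates $x$. We view $\Phi_i$ as a spinor on $\R^n$, using the trivialization (\ref{BG}). Call {\it profile} any nonzero weak limit $\Phi$ of rescaled spinors $S_i\Phi_i$.

{\it First step: every profile has energy $E$.} As $|\Phi_i|^p$ concentrates at the origin, the parameters $\eps_i$ and $a_i$ of $S_i$ tend to zero. The metrics $\eps_i^{-2}g$ thus converge locally smoothly to the Euclidean metric, and $D_0\Phi=W\Phi$ with $W=|\Phi|^{p-2}$. Hence $\Phi=G_0(W\Phi)$ defines a solution of $(E_+)$ on $\Sn$. By Theorem~\ref{liouville}, we only have to check that $\mu_N(W)\leq1$.

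If not, there are $\delta>0$ and an $N$-dimensional space of compactly supported spinors $\xi\in W^{1/2}L^2$ on which $(G_0\xi,\xi)\geq(1+2\delta)\int|\xi|^2/W$. The rescaled weights $W_i=\eps_iV_i(a_i+\eps_i\,\cdot)$ converge to $W$ almost everywhere. Put $\xi_i=\min(1,W_i/W)\,\xi$. Then
$$
\xi_i\to\xi\ \text{ in }L^q,\qquad|\xi_i|^2/W_i\leq|\xi|^2/W.
$$
Let $G_i$ be the inverse of the Dirac operator of $\eps_i^{-2}g$. Its norm from $L^q$ to $L^p$ does not depend on $i$. Any local weak limit of $G_i\xi_i$ is then an $L^p$ solution of $D_0\eta=\xi$, so it is $G_0\xi$. It follows that $(G_i\xi_i,\xi_i)\to(G_0\xi,\xi)$. As $\xi$ ranges over a finite-dimensional space, we get $\mu_N(V_i)>1+\delta$ for large $i$, a contradiction.

{\it Second step.} Lemma~\ref{cocompact} provides a profile $\Phi$, with rescalings $S_i$. Let $\Phi_i'=\Phi_i-S_i^{-1}\Phi$. By the Brezis--Lieb lemma, $\|\Phi'_i\|_p^p\to\nu(\{x\})-E$. Suppose that this number is positive. Then $S_i'\Phi_i'\rightharpoonup\Phi'\neq0$ for some rescalings $S'_i$. Since $S_i\Phi_i'\rightharpoonup0$, the sequence $S_i'S_i^{-1}$ leaves every compact subset of the group. Thus $S_i'S_i^{-1}\Phi\rightharpoonup0$, and $\Phi'$ is a profile of $\Phi_i$. The first step gives $\nu(\{x\})-E\geq E$, which contradicts $c<2E$.\hfill$\square$\\

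The next lemma will give the spectral condition of Lemma~\ref{compact}. It plays the role of the classical bounds on the Morse index at a min-max level \cite{LS}.

\begin{lemma}\label{select}
Let $Z\ni z\mapsto\phi_z\in L^q$ be continuous, with $\|\phi_z\|_q=1$ and $Q(\phi_z)>0$. Set
$$
V_z=|\phi_z|^{q/n},\qquad K_z=K_{V_z},\qquad\theta_z=\min\Big\{\mu_N(V_z),\ \min_{z'\in Y}Q(\phi_{z'})\Big\}.
$$
For every $\eta>0$, there is a continuous map $z\mapsto u_z$ into the unit sphere of $L^2$ such that:
\begin{enumerate}
\item $(K_zu_z,u_z)\geq\max\{Q(\phi_z),\theta_z\}-\eta$ for all $z\in Z$;
\item $|V_z^{1/2}u_z|=|\phi_z|$ and $Q(V_z^{1/2}u_z)=Q(\phi_z)$ for all $z\in Y$.
\end{enumerate}
\end{lemma}

{\it Proof:} The spinor $u_z^0=|\phi_z|^{\frac q2-1}\phi_z$ is a unit vector of $L^2$ which depends continuously on $z$. It satisfies $V_z^{1/2}u_z^0=\phi_z$ and $(K_zu^0_z,u^0_z)=Q(\phi_z)$. Choose $\delta>0$ so that $(4n+7)\delta$ is less than $\eta$ and less than $\min_ZQ(\phi_z)$. Triangulate $Z$ so finely that $K_z$, $\theta_z$ and $Q(\phi_z)$ vary by less than $\delta$ on each simplex.

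Let $Z_0$ be the union of the closed simplices which meet $\{Q(\phi_z)\geq\theta_z\}$. It contains $Y$. On $Z_0$ we put $u_z=u_z^0$, so that $(K_zu_z,u_z)>\theta_z-2\delta$ there. On every other simplex we have $Q(\phi_z)<\theta_z$. It is therefore enough to extend $u$, by induction on $j\leq n+1$, so that
$$
(K_zu_z,u_z)>\theta_z-(4j+3)\delta\quad\text{on the $j$-skeleton}.
$$

Take a $j$-simplex not contained in $Z_0$, and a point $z_0$ in it. Let $t=\theta_{z_0}-(4j+1)\delta$. Then $0<t<\mu_N(V_{z_0})$, and $u$ maps the boundary of the simplex into
$$
\mathcal U=\{u\in L^2:\ \|u\|_2=1,\ (K_{z_0}u,u)>t\}.
$$
Any extension with values in $\mathcal U$ has the required property. Let $H$ be the sum of the eigenspaces of $K_{z_0}$ with eigenvalue greater than $t$. Shrinking the component orthogonal to $H$ retracts $\mathcal U$ by deformation onto the unit sphere of $H$. This sphere has dimension at least $2N-1$, so the extension exists when $j\leq2N-1$. This finishes the proof for $n\neq3$, because then $n+1\leq2N-1$.

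If $n=3$, the group $Sp(1)$ acts freely on the unit sphere of $L^2$ and commutes with all the $K_z$. We make the same construction in the quotient. The set $\mathcal U/Sp(1)$ retracts onto a quaternionic projective space, which is $3$-connected, so the extension exists for $j\leq4$. Since $Z$ is contractible, the resulting map lifts to the unit sphere. On $Y$, the lift differs from $u^0_z$ by an element of $Sp(1)$, and this does not affect (2).\hfill$\square$\\

{\it Proof of Theorem~\ref{criterion}:} Assume that there is no such solution. We will use the following consequence of the uniform continuity of $dQ$. For each $\gamma>0$ there is $t_\gamma>0$ such that, if $\|\phi\|_q=1$ and $\|dQ(\phi)\|_p\geq\gamma$, then
\begin{equation}\label{step}
Q\big(\phi+tX(\phi)\big)\geq Q(\phi)+\frac{t\gamma}2\qquad\text{for }0\leq t\leq t_\gamma.
\end{equation}
Here $X=|dQ|^{p-2}dQ/\|dQ\|_p^{p-1}$, which is a continuous unit vector field on $\{dQ\neq0\}\subset L^q$.

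{\it First step: the lowest level.} By assumption, $\inf J\leq E$. Let $\phi_i$ be a normalized minimizing sequence. By (\ref{step}), $dQ(\phi_i)\to0$. H\"older's inequality gives $\mu_N(V)\leq\sup Q$ whenever $\|V\|_n=1$. So Lemma~\ref{compact} applies: $\inf J=E$, and every minimizing sequence has a subsequence which concentrates at a point.

Embed $M$ in a Euclidean space. There is then $\delta>0$ such that, if $\|\phi\|_q=1$ and $J(\phi)<E+\delta$, the center of mass of $|\phi|^q$ lies in a tubular neighborhood of $M$. Let $\pi(\phi)\in M$ be its projection. We fix $k$ so large that $J(\phi_z^k)<E+\delta$ on $Y$ and that $z\mapsto\pi(\phi_z^k)$ is homotopic to $F$.

{\it Second step: the min-max level.} Let $\mathcal H$ be the set of continuous maps $z\mapsto\phi_z$ from $Z$ to the unit sphere of $L^q$ such that $|\phi_z|=|\phi_z^k|$ and $Q(\phi_z)=Q(\phi_z^k)$ for $z\in Y$. Define
$$
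\beta=\sup_{\mathcal H}\min_{z\in Z}Q(\phi_z),\qquad c=\beta^{-n},\qquad\beta'=\min_{z\in Y}Q(\phi^k_z).
$$
If $J<E+\delta$ along some map in $\mathcal H$, composing it with $\pi$ shows that $F$ is homotopic to a constant. Hence
\begin{equation}\label{window}
E+\delta\leq c<2E\qquad\text{and}\qquad\beta<\beta'.
\end{equation}

Take a sequence of maps in $\mathcal H$ with $\min Q\to\beta$, and apply Lemma~\ref{select} to them with $\eta\to0$. We omit the index of the sequence. Let
$$
\tilde\phi_z=V_z^{1/2}u_z/\|V_z^{1/2}u_z\|_q.
$$
These maps belong to $\mathcal H$. Since $\|V_z^{1/2}u_z\|_q\leq1$, we have, uniformly in $z$,
\begin{equation}\label{chain}
Q(\tilde\phi_z)=\frac{(K_zu_z,u_z)}{\|V_z^{1/2}u_z\|_q^2}\geq(K_zu_z,u_z)\geq\max\{\beta,\theta_z\}-o(1).
\end{equation}

We can choose one point $z$ for each map so that, along a subsequence, $Q(\tilde\phi_z)\to\beta$ and $dQ(\tilde\phi_z)\to0$. Otherwise there is $\gamma\in(0,\beta'-\beta)$ such that, for all but finitely many maps, $\|dQ(\tilde\phi_z)\|_p\geq\gamma$ wherever $Q(\tilde\phi_z)\leq\beta+\gamma$. We then apply (\ref{step}) with a continuous function $t(z)\in[0,t_\gamma]$, equal to $t_\gamma$ where $Q\leq\beta+\gamma/2$ and to $0$ where $Q\geq\beta+\gamma$. After normalization, this eventually gives a map in $\mathcal H$ with $\min Q>\beta$, which is impossible.

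At the chosen points, (\ref{chain}) and $\beta<\beta'$ show that
$$
\limsup\mu_N(V_z)\leq\beta\qquad\text{and}\qquad\|V_z^{1/2}u_z\|_q\to1.
$$
The functions $a=V_z^{n/(n+1)}$ and $a'=|u_z|^{2/(n+1)}$ are unit vectors of $L^{n+1}$, and the second limit says that $\int a\,a'^n\to1$. By uniform convexity, $a-a'\to0$ in $L^{n+1}$. Hence $|\tilde\phi_z|^q-V_z^n\to0$ in $L^1$, and $|\tilde\phi_z|^{q/n}-V_z\to0$ in $L^n$. By (\ref{cont}), the spinors $\tilde\phi_z$ satisfy the hypotheses of Lemma~\ref{compact}. So $c=E$, which contradicts (\ref{window}).\hfill$\square$

\subsection{An upper bound for two bubbles}\label{bound}

Let $\Omega=M$ if $n\leq4$. If $n\geq5$, let $\Omega$ be the set of points which have a conformally flat neighborhood. In this subsection, $x$ ranges over a fixed compact subset of $\Omega$, and all estimates are uniform in $x$.

We choose metrics $g_x=v_x^2g$, depending smoothly on $x$ and with $v_x(x)=1$, as follows.
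\begin{itemize}
\item If $n=2$ or $n\geq5$, then $g_x$ is flat near $x$. For $n=2$, this amounts to a linear Poisson equation for $\log v_x$. For $n\geq5$, the factor $v_x$ is unique near $x$ if we require $dv_x(x)=0$.
\item If $n=3$ or $4$, then $\det g_x=1+O(r^4)$ in normal coordinates of $g_x$ at $x$. These are the conformal normal coordinates of \cite{LP}, for which $\log v_x$ is, near $x$, a polynomial determined by the curvature and its derivatives at $x$. The Ricci tensor of $g_x$ then vanishes at $x$.
\end{itemize}

Let $s\in\Sigma_xM$ have length one. In normal coordinates of $g_x$, we use the standard bubble, as in \cite{AGHM}, \cite{AHM} and \cite{Ra}:
$$
\psi_\eps=(n\eps)^{\frac{n-1}2}\frac{(\eps-y)\cdot s}{(\eps^2+r^2)^{n/2}},\qquad U_\eps=\frac{n\eps}{\eps^2+r^2}.
$$
It satisfies $D_0\psi_\eps=U_\eps\psi_\eps$, $|\psi_\eps|^2=U_\eps^{n-1}$ and $\int_{\R^n}U_\eps^n=E$. Fix a radial cut-off function $\zeta$ with small support, equal to $1$ near the origin, and let
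$$
\phi_{x,s,\eps}=v_x^{\frac{n+1}2}\zeta\,U_\eps\psi_\eps.
$$
By (\ref{conf}), this spinor corresponds to $\zeta U_\eps\psi_\eps$ in the metric $g_x$. It depends continuously on $(x,s,\eps)$ in $L^q$, and
\begin{equation}\label{size}
|\phi_{x,s,\eps}|\leq C\eps^{\frac{n+1}2}\big(\eps+d(x,\cdot)\big)^{-n-1}.
\end{equation}
Moreover, for a constant $k_n>0$ and all $\ell>0$,
\begin{equation}\label{charge}
\int_{r\leq\ell}U_\eps\psi_\eps\,dy=\eps^{\frac{n-1}2}\big(k_n+O(\eps/\ell)\big)s.
\end{equation}

\begin{lemma}\label{one}
There is a bounded real function $\alpha(x,s)$ such that $\phi=\phi_{x,s,\eps}$ satisfies
$$
\|\phi\|_q^q=E+o(\eps^{n-1}),\qquad(G\phi,\phi)=E+\alpha(x,s)\eps^{n-1}+o(\eps^{n-1}).
$$
Changing the sign of the Clifford multiplication changes the sign of $\alpha$.
\end{lemma}

{\it Proof:} Both quantities are conformally invariant, so we compute with $g_x$. The integrals $\int\zeta^qU_\eps^n$ and $\int\zeta^2U_\eps^n$ are equal to $E+O(\eps^n|\log\eps|)$. The first one is $\|\phi\|_q^q$. Let $R_\eps=D(\zeta\psi_\eps)-\zeta U_\eps\psi_\eps$. Then
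\begin{equation}\label{Gphi}
G\phi=\zeta\psi_\eps-GR_\eps,\qquad(G\phi,\phi)=\int\zeta^2U_\eps^n-(R_\eps,\zeta\psi_\eps)+(GR_\eps,R_\eps).
\end{equation}
We claim that
\begin{equation}\label{R}
|R_\eps|\leq C\eps^{\frac{n-1}2}(\eps+r)^{-1},\qquad|\Re\<R_\eps,\zeta\psi_\eps\>|\leq C\eps^{n-1}r^{1-n}.
\end{equation}
This is clear in the flat case, where $R_\eps=\nabla\zeta\cdot\psi_\eps$. Let $n=3$ or $4$. The matrix $b=(b_{ij})$ is symmetric, and $by=y$ by the Gauss lemma. Therefore
$$
\sum_{i,j}(b_{ij}-\delta_{ij})\,e_i\cdot\partial_j\psi_\eps=(n\eps)^{\frac{n-1}2}\frac{{\rm tr}(b-I)}{(\eps^2+r^2)^{n/2}}\,s.
$$
Since $b-I=O(r^2)$ and $\det b=1+O(r^4)$, we have ${\rm tr}(b-I)=O(r^4)$. So this term is $O(r^3|\psi_\eps|)$, and so is ${\bf W}\cdot\psi_\eps$. The terms ${\bf V}\cdot\psi_\eps$ and $\nabla\zeta\cdot\psi_\eps$ are $O(r^2|\psi_\eps|)$, and they do not contribute to $\Re\<R_\eps,\psi_\eps\>$. As $n\leq4$, formula (\ref{BG}) gives (\ref{R}).

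Away from $x$, the spinors $\eps^{-\frac{n-1}2}\zeta\psi_\eps$ converge smoothly to $\psi_*=-n^{\frac{n-1}2}\zeta r^{-n}y\cdot s$, and $\eps^{-\frac{n-1}2}R_\eps$ converges to $R_*=D\psi_*$. The functions $r^{-q}$ and $r^{1-n}$ are integrable. So (\ref{Gphi}), (\ref{R}) and dominated convergence give the expansion, with
$$
\alpha(x,s)=(GR_*,R_*)-\int\Re\<R_*,\psi_*\>.
$$
A change of sign in the Clifford multiplication replaces $(\psi_*,R_*,G)$ by $(-\psi_*,R_*,-G)$, and this proves the last assertion.\hfill$\square$

\begin{remark}\label{mass}
If $g_x$ is flat near $x$, then $k_nG(s\delta_x)=\psi_*-GR_*$, and $\alpha(x,s)=-k_n\Re\<(GR_*)(x),s\>$. So $\alpha(x,\cdot)$ is, up to a positive factor, the quadratic form of the mass endomorphism of \cite{AHM}.
\end{remark}

The main estimate of this subsection allows the mass to vanish.

\begin{proposition}\label{two}
Let $\Gamma=G(s_0\delta_{x_0})$ be a Green spinor with $x_0\in\Omega$, and let $\mathcal K$ be a compact subset of $\Omega\setminus\Gamma^{-1}(0)$. Suppose that $\alpha(x_0,s_0)\geq0$. Then there is $\kappa\in(0,1)$ with the following property. For all small $\eps$, there is a continuous unit section $s$ of $\Sigma M$ over $\mathcal K$ such that
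$$
J\big(t_0\,\phi_{x_0,s_0,\eps}+t_1\,\phi_{x,s(x),\kappa\eps}\big)<2E
$$
for all $x\in\mathcal K$ and all $t_0,t_1\geq0$ with $t_0^2+t_1^2=1$.
\end{proposition}

{\it Proof:} The constants $c,C>0$ below do not depend on $x$, $\eps$ or $\kappa$. We write
$$
\phi_0=\phi_{x_0,s_0,\eps},\qquad\Psi=G\phi_0,\qquad d_0=d(x_0,\cdot),\qquad m=\eps^{\frac{n-1}2}(\eps+d_0)^{1-n}.
$$

{\it First step: the field of the fixed bubble.} We claim that, for small $\eps$,
\begin{equation}\label{field}
|\Psi|\leq Cm\ \text{ on }M,\qquad|\Psi|\geq cm\ \text{ on }\mathcal K.
\end{equation}
The upper bound follows from (\ref{size}) and the bound on the kernel of $G$. In the same way, (\ref{R}) gives
$$
|GR_\eps|\leq C\eps^{\frac{n-1}2}\big(1+|\log(\eps+d_0)|\big).
$$
Since $|\psi_\eps|\geq cm$, the first formula in (\ref{Gphi}) gives the lower bound on a small fixed ball around $x_0$. Outside this ball, (\ref{size}) and (\ref{charge}) show that $\eps^{-\frac{n-1}2}\Psi$ converges uniformly to $k_n\Gamma$, which does not vanish on $\mathcal K$. This proves (\ref{field}).

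For $x\in\mathcal K$, we now set
$$
s(x)=\frac{\Psi(x)}{|\Psi(x)|},\qquad\eps_1=\kappa\eps,\qquad\phi_1=\phi_{x,s(x),\eps_1},\qquad\ell=\eps+d_0(x),\qquad\tau=\frac{\sqrt{\eps\eps_1}}\ell.
$$
Note that $\tau^{n-1}=\eps_1^{\frac{n-1}2}m(x)$, that $\eps_1/\ell\leq\kappa$, and that
\begin{equation}\label{tau}
c\sqrt\kappa\,\eps\leq\tau\leq\sqrt\kappa.
\end{equation}

{\it Second step: the interaction.} Let $\mathcal B=\{r\leq\rho\ell\}$ in the coordinates centered at $x$, where $\rho>0$ is a small fixed number. On the ball of twice this radius, $\eps+d_0$ is comparable to $\ell$, so that $|\Psi|+\ell|D\Psi|\leq Cm(x)$. The interior $W^{1,2n}$ estimate, rescaled to this ball, and Morrey's inequality give
$$
|\Psi(y)-\Psi(x)|\leq Cm(x)(r/\ell)^{\frac12}\qquad\text{on }\mathcal B.
$$
The factor $v_x$ and the volume density are $1+O(r)$, and so they produce errors of the same size. From (\ref{size}) and (\ref{charge}), we obtain
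$$
\Re\int_{\mathcal B}\<\Psi,\phi_1\>=k_n\eps_1^{\frac{n-1}2}|\Psi(x)|+O\big(\sqrt\kappa\,\tau^{n-1}\big).
$$
Outside $\mathcal B$, we have $d(x,\cdot)\geq c(\ell+d_0)$. Hence
$$
\int_{M\setminus\mathcal B}|\Psi||\phi_1|\leq C\eps^{\frac{n-1}2}\eps_1^{\frac{n+1}2}\int_Md_0^{1-n}(\ell+d_0)^{-n-1}\leq C\kappa\,\tau^{n-1}.
$$
Together with (\ref{field}), this shows that for small $\kappa$
\begin{equation}\label{inter}
(G\phi_0,\phi_1)\geq c\,\tau^{n-1}.
\end{equation}

Splitting $M$ in the same way, and using $\ell/\eps_1\leq\tau^{-2}$, we also get
\begin{equation}\label{overlap}
\int_M\big(|\phi_0||\phi_1|\big)^{\frac q2}\leq C\int_M\frac{(\eps\eps_1)^{n/2}}{(\eps+d_0)^n(\eps_1+d(x,\cdot))^n}\leq C\tau^n|\log\tau|.
\end{equation}

{\it Third step: conclusion.} Let $\phi=t_0\phi_0+t_1\phi_1$. Since $q<2$, we have $|a+b|^q\leq|a|^q+|b|^q+2(|a||b|)^{q/2}$. Lemma~\ref{one}, the assumption $\alpha(x_0,s_0)\geq0$, (\ref{inter}) and (\ref{overlap}) then give
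$$
\|\phi\|_q^q\leq(t_0^q+t_1^q)E+\mathcal E,\qquad(G\phi,\phi)\geq E+c\,t_0t_1\tau^{n-1}-\mathcal E,
$$
where
$$
\mathcal E=C\tau^n|\log\tau|+C(\kappa\eps)^{n-1}+o(\eps^{n-1}).
$$
By (\ref{tau}), we can make both $\tau$ and $\mathcal E/\tau^{n-1}$ as small as we wish, uniformly in $x$, by choosing first $\kappa$ and then $\eps$ small. Now
$$
J(\phi)=\frac{(\|\phi\|_q^q)^{n+1}}{(G\phi,\phi)^n}\qquad\text{and}\qquad(t_0^q+t_1^q)^{n+1}\leq2,
$$
with equality only for $t_0=t_1$. If $t_0t_1\leq\frac14$, then $(t_0^q+t_1^q)^{n+1}$ stays away from $2$, and $J(\phi)<2E$. If $t_0t_1\geq\frac14$, the term $c\,t_0t_1\tau^{n-1}$ dominates $\mathcal E$, and again $J(\phi)<2E$.\hfill$\square$

\subsection{The existence results}

Combining the two preceding subsections, we first get a general statement.

\begin{theorem}\label{general}
Let $\Gamma=G(s_0\delta_{x_0})$ be a Green spinor with $x_0\in\Omega$. Suppose that there is a continuous map $F:Y\to\Omega\setminus\Gamma^{-1}(0)$ which is not homotopic to a constant in $M$. If $\alpha(x_0,s_0)\geq0$, then $(E_+)$ has a nontrivial solution of energy less than $2E$. If $\alpha(x_0,s_0)\leq0$, the same is true of $(E_-)$.
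\end{theorem}

{\it Proof:} By the last assertion of Lemma~\ref{one}, it is enough to treat the first case. Apply Proposition~\ref{two} to $\mathcal K=F(Y)$. The spinors
\begin{equation}\label{cone}
t_0\,\phi_{x_0,s_0,\eps}+t_1\,\phi_{F(z),s(F(z)),\kappa\eps},\qquad z\in Y,
\end{equation}
do not depend on $z$ when $t_1=0$. So they define a map on the cone $Z$, whose base $Y$ corresponds to $t_0=0$. We normalize them and let $\eps\to0$. The two hypotheses of Theorem~\ref{criterion} follow from Proposition~\ref{two}, Lemma~\ref{one} and (\ref{size}).\hfill$\square$\\

We come to the main result of the paper.

\begin{theorem}\label{main}
Let $(M^n,g)$ be a closed connected Riemannian spin manifold with $n\geq2$ and with invertible Dirac operator. Assume one of the following:
\begin{enumerate}
\item $g$ is locally conformally flat;
\item $n\leq4$ and $M$ is not simply connected;
\item $n\leq4$ and some Green spinor has no zeros;
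\item $g$ is locally conformally flat near a non contractible loop.
\end{enumerate}
Then $(E_+)$ or $(E_-)$ has a solution $\psi\in C^{1,\alpha}(M)\cap C^\infty(M\setminus\psi^{-1}(0))$ with
$$
0<\int_M|\psi|^{\frac{2n}{n-1}}<2\Big(\frac n2\Big)^n\omega_n.
$$
If $n\not\equiv3\pmod4$, both equations have such a solution.
\end{theorem}

{\it Proof:} The regularity comes from Lemma~\ref{reg}, so we only have to find $\Gamma$ and $F$ as in Theorem~\ref{general}.

In case (3), we take $Y=M$ and $F={\rm Id}$, since a closed manifold is not contractible. If $M$ is locally conformally flat and simply connected, it is conformal to $\Sn$, by Kuiper's theorem \cite{Ku} or by uniformization. Under stereographic projection from its pole, a Green spinor then becomes a nonzero constant spinor. So it has no zeros, and the same choice works.

In all the other cases, the open set $\Omega$ contains a smooth loop $\gamma$ which is not contractible in $M$. Let $\Gamma$ be any Green spinor with pole in $\Omega$. Embed $M$ in $\R^L$ and let $\Pi$ be the nearest point projection. For small $v\in\R^L$, the map $(t,v)\mapsto\Pi(\gamma(t)+v)$ is a submersion into $\Omega$. By B\"ar's theorem, the preimage of $\Gamma^{-1}(0)$ has Hausdorff dimension at most $L-1$. So for almost every small $v$, the loop $F=\Pi(\gamma+v)$ avoids $\Gamma^{-1}(0)$, and it is homotopic to $\gamma$.\hfill$\square$

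\begin{remark}
In cases (1), (2) and (4), the pair $(x_0,s_0)$ is arbitrary. So $(E_+)$ itself is solvable unless $\alpha$ is negative everywhere on $\Omega$. By Remark~\ref{mass}, in the locally conformally flat case it suffices that the mass endomorphism has a nonnegative eigenvalue at one point.
\end{remark}

\begin{remark}
Case (1) contains all surfaces. There the mass endomorphism vanishes, and the existence results of \cite{AHM} and \cite{Ra} based on it do not apply. By the spinorial Weierstrass representation (see \cite{Am}), every closed Riemann surface with a spin structure without harmonic spinors thus gives a periodic branched conformal immersion of its universal cover into $\R^3$, with mean curvature $1$ and with area less than $8\pi$ on a fundamental domain.
\end{remark}

\begin{remark}\label{left}
If $\alpha$ is positive somewhere, Lemma~\ref{one} gives $\inf J<E$, and the first step of the proof of Theorem~\ref{criterion} provides a solution of $(E_+)$. The same holds for $(E_-)$ if $\alpha$ is negative somewhere. In dimensions three and four, the only case left open is therefore that of a simply connected manifold on which $\alpha$ vanishes identically and every Green spinor has a zero. We do not know whether this case occurs.
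\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A remark on perturbations of the metric}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Theorem~\ref{criterion} makes no use of conformal flatness, and the inequality $J<2E$ is an open condition. This leads to the following result, which applies in particular to all metrics close to the round metric of $\Sn$, with no nondegeneracy assumption.

\begin{theorem}\label{open}
If $g$ satisfies the hypotheses of Theorem~\ref{main}, then its conclusion holds for every smooth metric $g'$ in a $C^1$-neighborhood of $g$.
\end{theorem}

{\it Proof:} We identify the spinor bundles of $g$ and $g'$ as in \cite{BG}. Then $D_{g'}-D$ is a first order operator with uniformly small coefficients, so it is small as a map from $W^{1,q}$ to $L^q$. Hence $D_{g'}$ is invertible, and the functional $Q'$ of $g'$ converges to $Q$, uniformly on $L^q\setminus\{0\}$, as $g'\to g$ in $C^1$. Let $J'$ be the corresponding version of $J$.

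Take $\Gamma$ and $F$ from the proof of Theorem~\ref{main}. We may assume $\alpha(x_0,s_0)\geq0$. Fix the family (\ref{cone}), with $\eps$ so small that moreover $J(\phi_{x,s,t})\leq\frac32E$ for all $t\leq\kappa\eps$. For $g'$ close to $g$, we have $J'<2E$ on this family and on all these bubbles.

Let $\phi'_{x,s,t}=\zeta U_t\psi_t$ be the bubble built in normal coordinates of $g'$, without any conformal change. By (\ref{BG}), its error term is $O(r|\psi_t|)$, which tends to zero in $L^q$ with $t$. So (\ref{Gphi}) gives $J'(\phi'_{x,s,t})\to E$ uniformly as $t\to0$. After rescaling, $\phi_{x,s,t}$ and $\phi'_{x,s,t}$ converge in $L^q(T_xM)$ to the Euclidean bubbles of the scalar products $g(x)$ and $g'(x)$. So if $g'$ is close to $g$, then for all small $t$ these two spinors are close in $L^q$, and $J'<2E$ on the segment joining them.

We now attach two cylinders $Y\times[0,1]$ to the base of the cone. Along the first one, we decrease the scale of the moving bubble from $\kappa\eps$ to $t$. Along the second one, we follow the segment from $\phi_{x,s,t}$ to $\phi'_{x,s,t}$. The result is again a map on the cone over $Y$. After normalization, and as $t\to0$, these maps satisfy the hypotheses of Theorem~\ref{criterion} for $g'$.\hfill$\square$

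%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
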